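\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title{A short proof that the integration map is Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
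\newcommand{\GL}{\operatorname{GL}}
\newcommand{\kst}[1]{K(\mathrm{St}/#1)}
\newcommand{\kvar}{K(\mathrm{Var}/\C)}
\newcommand{\RH}{\mathrm{H}}
\newcommand{\Hreg}{\mathrm{H}_{\mathrm{reg}}}
\newcommand{\Hsc}{\mathrm{H}_{\mathrm{sc}}}

\begin{document}

\begin{abstract}
We give a short proof of Bridgeland's theorem that the integration map on
the semi-classical Hall algebra of a Calabi-Yau threefold is a homomorphism
of Poisson algebras. We rigidify an extension of sheaves by lifting a
presentation of its quotient term. This gives a closed formula for the Hall
product of two affine families, with no stratification of the base, and the
theorem is read off from that formula.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the main result of \cite{Br}, stated below
as Theorem \ref{main}. That result provides a Poisson homomorphism from a
semi-classical limit of the motivic Hall algebra of a Calabi-Yau threefold to
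the functions on a torus. It is the means by which identities in the Hall
algebra become formulae for Donaldson-Thomas invariants in \cite{Br2,Toda}.

Integration maps go back to Reineke's work on quivers \cite{Re}. Joyce
\cite{Jo2} defined the motivic Hall algebra and constructed a Lie algebra
version of the map in the Calabi-Yau case, into which Joyce and Song
\cite[Theorem 5.14]{JS} inserted the Behrend function. Bridgeland's Poisson
version is the semi-classical counterpart of a ring homomorphism proposed by
Kontsevich and Soibelman \cite{KS}. Behrend and Ronagh \cite{BR} have a
different approach to semi-classical limits, but the integration map they
construct is for hereditary categories.

The main work in \cite{Br}, as in \cite[Prop.~5.15]{Jo2}, is to describe the
stack $Z$ of extensions between two families of sheaves over a base $S$. One
stratifies $S$ until the relative Ext sheaves are locally free, represents
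the Ext functors using derived base change, and computes a groupoid
presentation which identifies $Z$ over each stratum with $[\Ext^1/\Hom]$;
see \cite[Section 6]{Br}. The later treatments known to us quote or adapt
this argument, for example \cite{Toda,Ji,FX}.

None of these steps is needed. Write the quotient term $F$ of the extension
as $Q/K$, with $Q$ a sum of very negative line bundles. An extension of $F$
by $E$ together with a lift of $Q\to F$ is the same thing as a map $K\to E$.
Such maps form a cone $V$ over $S$, and forgetting the lift makes $V$ a
bundle of affine spaces $\Aff^r$ over $Z$. So the Hall product is
$\LL^{-r}[V]$. The fibres of $V\to S$ are larger than $\Ext^1$, and their
dimension jumps, but this does no harm. The extra directions consist of split
extensions, and together with the factor $\LL^{-r}$ they contribute exactly
the term $-\dim\Hom(F,E)$ of the Euler form. To see that the integration map
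is well defined we also bypass the comparison of the Grothendieck rings of
varieties, schemes, algebraic spaces and stacks made in
\cite[Sections 2--3]{Br}, and work with Poincar\'e polynomials from the start.

The individual devices are not new. Building extensions as pushouts from a
resolution is classical, and is used for instance by Dr\'ezet
\cite[Section 4.2]{Dr}. The stack of extensions is described by a complex in
\cite[Cor.~3.2]{GHS} for curves, following SGA4, and in
\cite[Prop.~3.6]{PS} in derived geometry. For quivers, $V$ is the familiar
space of off-diagonal blocks. Splitting off the zero section and integrating
over the projectivization is taken from \cite[Section 7]{Br}, and Lemma
\ref{extend} is a weighted form of an argument found in
\cite{Jo0,Toen,BD,Ek}. Our contribution is to see that the cone $V$ can
replace the stack $Z$ throughout the proof, with no control on its fibre
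dimension.

No result of \cite{Br} is assumed. Apart from standard facts on coherent
sheaves and algebraic spaces we use three general theorems, due to Deligne,
MacPherson and Kresch. They are stated in Section \ref{poincare}, and are
also inputs to the original proof.

\section{Poincar\'e polynomials}
\label{poincare}

We work over $\C$, and a point means a $\C$-valued point unless stated
otherwise. Varieties are reduced, separated schemes of finite type. Stacks
are algebraic in the sense of \cite{LMB}, and algebraic spaces are of finite
type. A stratification is a finite partition into locally closed pieces. A
morphism of stacks is a \emph{Zariski fibration} if its pullback to every
scheme is a morphism of schemes which, Zariski locally on the base, is the
projection from a product. Principal $\GL_d$-bundles are examples. Two
Zariski fibrations over the same base have \emph{the same fibres} if their
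fibres over each point are isomorphic.

\subsection{Varieties and algebraic spaces}

Deligne's theory of weights \cite{De} attaches to each variety $T$ a virtual
Poincar\'e polynomial $P(T)\in\Z[t]$; see \cite[Section 4.1]{Jo0}. It is
additive for stratifications and multiplicative for products, and its value
at $t=-1$ is the Euler characteristic $\chi(T)$. Moreover $P(\Aff^1)=t^2$ and
$P(\GL_d)=\prod_{i=0}^{d-1}(t^{2d}-t^{2i})\neq 0$.

Every algebraic space $T$ can be stratified by varieties, since it has a
dense open subspace which is a scheme \cite[II.6]{Kn}. If $\phi$ is a
constructible function on $T$ with values in a free abelian group $B$, put
\[P(T,\phi)=\sum_i P(T_i)\otimes\phi(T_i)\in\Z[t]\otimes B,\]
where the $T_i$ are varieties stratifying $T$ on which $\phi$ is constant.
Any two such stratifications have a common refinement, so this is well
defined. Its value at $t=-1$ is the weighted Euler characteristic
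$\chi(T,\phi)$. We use the same letter for a function and its pullbacks.

Weighted Euler characteristics can be computed fibrewise
\cite[Prop.~1]{Mac}: if $T'\to T$ is a morphism of varieties and $\phi$ is
constructible on $T'$, then $y\mapsto\chi(T'_y,\phi)$ is constructible on
$T$, and its weighted Euler characteristic is $\chi(T',\phi)$.

\begin{lemma}
\label{spaces}
Let $\phi$ be a constructible function on an algebraic space $T$.
\begin{itemize}
\item[(i)] If a morphism of algebraic spaces $h\colon T'\to T$ is bijective
on points, then $P(T',\phi)=P(T,\phi)$.
\item[(ii)] If $T'\to T$ and $T''\to T$ are Zariski fibrations of algebraic
spaces with the same fibres, then $P(T',\phi)=P(T'',\phi)$. In particular
$P(T',\phi)=P(\GL_d)P(T,\phi)$ for a principal $\GL_d$-bundle $T'\to T$.
\end{itemize}
\end{lemma}

\begin{proof}
By additivity we may take $T$ to be a variety and $\phi$ constant. In
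characteristic zero an injective morphism from an irreducible variety is
birational onto the closure of its image. So by Noetherian induction $T'$ is
stratified by varieties which $h$ maps isomorphically onto the pieces of a
stratification of $T$. This gives (i). For (ii), stratify $T$ so that both
fibrations are products over each piece.
\end{proof}

\subsection{Stacks}

A stack has \emph{affine stabilizers} if the automorphism group of each point
is affine. A \emph{geometric bijection} is a representable morphism inducing
an equivalence on groupoids of points. Let $\M$ be a stack, locally of finite
type and with affine stabilizers. We use the Grothendieck group of
\cite[Def.~3.10]{Br}.

\begin{defn}
The abelian group $\kst{\M}$ is generated by isomorphism classes of morphisms
$X\to\M$, with $X$ a stack of finite type with affine stabilizers. The
relations are
\begin{itemize}
\item[(a)] $[X_1\amalg X_2\to\M]=[X_1\to\M]+[X_2\to\M]$;
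\item[(b)] $[X'\to X\to\M]=[X\to\M]$ if $X'\to X$ is a geometric bijection;
\item[(c)] $[X'\to X\to\M]=[X''\to X\to\M]$ if $X'\to X$ and $X''\to X$ are
Zariski fibrations with the same fibres.
\end{itemize}
\end{defn}

Cartesian product makes $\kst{\C}$ a ring and $\kst{\M}$ a module over it.
The classes $\LL=[\Aff^1]$ and $\LL-1=[\C^*]$ are invertible, as one sees by
applying (c) to $\Spec\C\to BG$ and $G\times BG\to BG$ for $G=\mathbb{G}_a$
and $G=\mathbb{G}_m$.

Kresch \cite[Lemma 3.5.1, Prop.~3.5.9]{Kr} proved that a stack $X$ of finite
type over a field, whose stabilizers at all geometric points are affine, has
a stratification by substacks $X_i=U_i/G_i$, with $U_i$ an algebraic space
and $G_i$ a general linear group. Over $\C$ it suffices to check the
hypothesis at $\C$-valued points. Indeed $X$ comes by base change from a
finite type stack $X_0$ over a countable subfield $k\subset\C$. Each point of
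the topological space of $X_0$ is defined over a finitely generated extension
of $k$, and this embeds in $\C$ over $k$. Affineness is unaffected by field
extension, so all stabilizers of $X_0$, and hence of $X$, are affine.

A function on the points of $\M$ is \emph{locally constructible} if its
pullback to every variety is constructible.

\begin{lemma}
\label{extend}
For each locally constructible function $\phi\colon\M\to B$ there is a group
homomorphism $J\colon\kst{\M}\to\QQ(t)\otimes B$ such that
$J(\LL\cdot a)=t^2J(a)$ for all $a$, and $J([X\to\M])=P(X,\phi)$ whenever $X$
is a variety.
\end{lemma}

\begin{proof}
Given $X\to\M$, choose strata $U_i/G_i$ as in Kresch's theorem and set
\[J([X\to\M])=\sum_i \frac{P(U_i,\phi)}{P(G_i)}.\]
Let $U'_j/G'_j$ be a second choice. For fixed $i$ the spaces
$U_i\times_X U'_j$ are principal $G'_j$-bundles over the pieces of a
stratification of $U_i$, and symmetrically for fixed $j$. By Lemma
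\ref{spaces}(ii) both choices therefore give
\[\sum_{i,j}\frac{P(U_i\times_X U'_j,\phi)}{P(G_i)P(G'_j)}.\]

Relation (a) is clearly respected. If $X'\to X$ is representable, then $J$ of
$X'$ can be computed from the $G_i$-spaces $U_i\times_X X'$. Applying parts
(i) and (ii) of Lemma \ref{spaces} to the projections
$U_i\times_X X'\to U_i$ gives relations (b) and (c) respectively. Finally,
for $\Aff^1\times X$ use the spaces $\Aff^1\times U_i$, and for a variety $X$
use $X$ itself with the trivial group.
\end{proof}

\section{The Hall algebra and its integration map}

From now on $M$ is a smooth projective threefold with trivial canonical
bundle, and $\M$ is the stack of coherent sheaves on $M$. We write $\hom$ and
$\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. By Serre duality the
Euler form $\chi(E,F)=\sum_i(-1)^i\ext^i(E,F)$ satisfies
\begin{equation}
\label{serre}
\chi(E,F)=\big(\ext^1(F,E)-\hom(F,E)\big)-\big(\ext^1(E,F)-\hom(E,F)\big).
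\end{equation}
Let $\Gamma$ be the monoid of classes of sheaves in the numerical
Grothendieck group of $M$. The class of a sheaf is locally constant in flat
families, so $\M$ is the disjoint union of open substacks $\M_\alpha$ indexed
by $\alpha\in\Gamma$. If $E$ is a sheaf on $S\times M$ and $T$ is a scheme
over $S$, then $E_T$ denotes the pullback of $E$ to $T\times M$.

\subsection{Regular elements}

Two morphisms $X_1\to\M$ and $X_2\to\M$ give flat families $E$ and $F$ over
$S=X_1\times X_2$, pulled back from the first and second factor respectively.
Let $Z$ be the stack whose objects over a scheme $T$ consist of a morphism
$T\to S$ and an exact sequence
\begin{equation}
\label{ses}
0\lra E_T\lra G\lra F_T\lra 0
\end{equation}
on $T\times M$. The sheaf $G$ is $T$-flat, and defines a morphism $Z\to\M$.
Joyce's Hall algebra \cite[Theorem 5.2]{Jo2} is the associative
$\kst{\C}$-algebra $\RH=\kst{\M}$ with product
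\[[X_1\to\M]*[X_2\to\M]=[Z\to\M].\]
Its unit is the class of the zero sheaf.

Let $\Hreg\subset\RH$ be the subgroup generated by the elements
$\LL^{-k}[X\to\M]$ with $k\geq0$ and $X$ a variety. This is the
$\kvar[\LL^{-1}]$-module of \emph{regular} elements. The statement of the
main theorem depends on the following result \cite[Theorem 5.1]{Br}, which we
reprove in Section \ref{proofreg}.

\begin{thm}
\label{reg}
The regular elements form a subalgebra of $\RH$, and the algebra
$\Hsc=\Hreg/(\LL-1)\Hreg$ is commutative.
\end{thm}

It follows that the bracket $\{a,b\}=(a*b-b*a)/(\LL-1)$ on $\RH$ preserves
$\Hreg$. Since it is linear over $\Z[\LL]$, it induces a Poisson bracket on
$\Hsc$.

\subsection{The integration map}

Fix $\sigma\in\{\pm1\}$. Let $\Z_\sigma[\Gamma]$ be the commutative Poisson
algebra with $\Z$-basis $(x^\alpha)_{\alpha\in\Gamma}$ and operations
\[x^\alpha*x^\beta=\sigma^{\chi(\alpha,\beta)}x^{\alpha+\beta},\qquad
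\{x^\alpha,x^\beta\}=\chi(\alpha,\beta)\,x^\alpha*x^\beta.\]
For $\theta\in\Ext^1(F,E)$ let $G_\theta$ be the middle term of the
corresponding extension; up to isomorphism it is unchanged by rescaling
$\theta$. Given a locally constructible function $\lambda\colon\M\to\Z$, put
\[m(E,F)=\chi\big(\PP\Ext^1(F,E),\,\lambda(G_\theta)-\lambda(E\oplus F)\big).\]
The constructibility of the integrand will be seen in Section
\ref{proofmain}, where we prove the following \cite[Theorem 5.2]{Br}.

\begin{thm}
\label{main}
Let $\lambda\colon\M\to\Z$ be locally constructible.
\begin{itemize}
\item[(i)] There is exactly one group homomorphism
$I\colon\Hsc\to\Z_\sigma[\Gamma]$ with
\[I([X\to\M])=\chi(X,\lambda)\,x^\alpha\]
for every variety $X$ mapping to $\M_\alpha$.
\item[(ii)] Suppose that all coherent sheaves $E$ and $F$ on $M$ satisfy
\[\lambda(E\oplus F)=\sigma^{\chi(E,F)}\lambda(E)\lambda(F).\]
Then $I$ is a homomorphism of algebras.
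\item[(iii)] Suppose also that $m(E,F)=m(F,E)$ for all $E$ and $F$. Then $I$
is a homomorphism of Poisson algebras.
\end{itemize}
\end{thm}

In (ii) the hypothesis forces $\lambda(0)=1$, so that $I$ preserves units,
unless $\lambda$ is identically zero. The hypotheses of (ii) and (iii) hold
for $\lambda=1$ and $\sigma=+1$. When $H^1(M,\OO_M)=0$ they also hold for the
Behrend function of $\M$ and $\sigma=-1$, by \cite[Theorem 5.11]{JS}. That
result is needed to apply the theorem, but not to prove it.

\section{Extensions with a lift}

The following proposition is all we need to know about the stack of
extensions.

\begin{prop}
\label{cone}
Let $S$ be an affine variety, and let $E$ and $F$ be $S$-flat coherent
sheaves on $S\times M$, with all the $E_s$ in one numerical class. Let $Z$ be
the stack of extensions \eqref{ses}. Then there are integers $r,d\geq0$, a
closed subscheme $V\subset S\times\Aff^d$ whose fibres $V_s$ are linear
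subspaces, and a morphism $q\colon V\to Z$ over $S$, with the following
properties.
\begin{itemize}
\item[(i)] The morphism $q$ is a Zariski fibration with fibre $\Aff^r$.
\item[(ii)] For each point $s\in S$, the map $V_s\to\Ext^1(F_s,E_s)$ induced
by $q$ is linear and surjective, and
\[\dim V_s=r-\hom(F_s,E_s)+\ext^1(F_s,E_s).\]
\item[(iii)] The composite $V\to Z\to\M$ is given by $E\oplus F$ on the zero
section. Its pullbacks along scalar multiplication $\C^*\times V\to V$ and
along the projection $\C^*\times V\to V$ are isomorphic.
\end{itemize}
\end{prop}

\begin{proof}
Fix an ample line bundle $\OO(1)$ on $M$. By Serre's theorem there is an
$n_0$ such that $E(n)$ has no higher cohomology on $S\times M$ for
$n\geq n_0$. As $E$ is flat, this vanishing persists after any affine base
change $T\to S$, and the direct image of $E(n)$ on $S$ is locally free and
commutes with base change. Choose an exact sequence
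\[Q_2\lra Q_1\lra Q_0\lra F\lra 0\]
in which $Q_i$ is a finite sum of copies of $\OO(-n_i)$, with $n_i\geq n_0$.
The functor $T\mapsto\Hom(Q_{i,T},E_T)$ on schemes over $S$ is then
represented by a vector bundle $C^i$. The rank $r$ of $C^0$ is constant,
being determined by the Hilbert polynomial of $E_s$.

Write $Q=Q_0$ and $K=\ker(Q\to F)=\coker(Q_2\to Q_1)$. Cokernels commute with
pullback, so $T\mapsto\Hom(K_T,E_T)$ is represented by the closed subscheme
\[V=\ker(C^1\to C^2)\subset C^1.\]
Since $S$ is affine, $C^1$ is a direct summand of a trivial bundle
$S\times\Aff^d$, and this gives the embedding of $V$.

Because $F$ is flat, the sequence $0\to K_T\to Q_T\to F_T\to0$ is exact for
every $T$. Define $q$ by pushing this sequence out along
$v\colon K_T\to E_T$. The middle term of $q(v)$ is
\[G_v=\coker\big(K_T\lra E_T\oplus Q_T\big),\qquad k\longmapsto(v(k),-k),\]
and it comes with a map $Q_T\to G_v$ which lifts $Q_T\to F_T$ and restricts
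to $v$ on $K_T$. Conversely, take an extension \eqref{ses} and a map
$\ell\colon Q_T\to G$ lifting $Q_T\to F_T$. Then $\ell$ restricts to a map
$v\colon K_T\to E_T$, and $E_T\oplus Q_T\to G$ induces an isomorphism of
extensions $G_v\to G$. This is the only one compatible with the lifts, since
$E_T\oplus Q_T\to G_v$ is surjective. Thus $V$ is the moduli space of
extensions equipped with a lift, and $q$ forgets the lift.

The pullback of $q$ along a morphism $T\to Z$ is therefore the functor of
lifts to the corresponding sheaf $G$. If $T$ is affine then one lift exists,
because $\Ext^1(Q_T,E_T)=0$, and subtracting it identifies this functor with
the vector bundle $C^0\times_S T$. This proves (i). Part (ii) is the exact
sequence
\[0\to\Hom(F_s,E_s)\to\Hom(Q_s,E_s)\to V_s\to\Ext^1(F_s,E_s)\to0,\]
whose connecting map is given by pushout. For (iii), note that
$G_0=E_T\oplus F_T$, and that for an invertible function $z$ on $T$ the
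automorphism $(z,1)$ of $E_T\oplus Q_T$ induces an isomorphism
$G_v\to G_{zv}$.
\end{proof}

\section{Proofs of Theorems \ref{reg} and \ref{main}}

By stratifying we see that $\Hreg$ is spanned over $\Z[\LL^{-1}]$ by classes
of affine varieties mapping to a single $\M_\alpha$. The same classes
therefore generate $\Hsc$ as a group, and it suffices to consider products
and brackets of two of them. We fix
\[a_i=[X_i\to\M],\qquad i=1,2,\]
with $X_i$ an affine variety mapping to $\M_{\alpha_i}$, and apply
Proposition \ref{cone} to the resulting families $E$ and $F$ over
$S=X_1\times X_2$. We map $S$ to $\M$ using $E\oplus F$, and abbreviate
$[X\to\M]$ to $[X]$.

\subsection{Proof of Theorem \ref{reg}}
\label{proofreg}

Relation (c), applied to $q\colon V\to Z$ and $\Aff^r\times Z\to Z$, gives
$[V]=\LL^r\,a_1*a_2$. For $1\leq j\leq d$ let $W_j\subset V$ be the closed
subvariety where the $j$th coordinate on $\Aff^d$ is $1$ and the earlier ones
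vanish, and put $W=\coprod_j W_j$. The zero section and scalar multiplication
define a geometric bijection
\[S\amalg(\C^*\times W)\lra V.\]
By Proposition \ref{cone}(iii) we obtain
\begin{equation}
\label{product}
a_1*a_2=\LL^{-r}\big([S]+(\LL-1)[W]\big),
\end{equation}
which is regular. We rewrite this as
\begin{equation}
\label{firstorder}
a_1*a_2=[S]+(\LL-1)\,c,\qquad
c=\LL^{-r}[W]-\sum_{k=1}^{r}\LL^{-k}[S]\in\Hreg.
\end{equation}
The class $[S]$ is unchanged when $a_1$ and $a_2$ are exchanged, so $\Hsc$ is
commutative.\qed

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

(i) Apply Lemma \ref{extend} to the function equal to $\lambda\cdot x^\alpha$
on $\M_\alpha$, with values in $B=\Z_\sigma[\Gamma]$. The map $J$ sends
$\Hreg$ into $\Z[t,t^{-1}]\otimes B$, so we may set $t=-1$. Since $\LL$ acts
as $t^2$, this kills $(\LL-1)\Hreg$ and defines $I$. It is unique because its
values are prescribed on generators.

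\medskip

(ii) By \eqref{firstorder} and the hypothesis,
\begin{align*}
I(a_1*a_2)&=\chi\big(S,\lambda(E_s\oplus F_s)\big)\,x^{\alpha_1+\alpha_2}\\
&=\sigma^{\chi(\alpha_1,\alpha_2)}\chi(X_1,\lambda)\,\chi(X_2,\lambda)\,
x^{\alpha_1+\alpha_2}=I(a_1)*I(a_2).
\end{align*}

(iii) We compute $I(c)$ fibrewise over $S$. The fibre $W_s$ is the disjoint
union of the pieces of a stratification of $\PP(V_s)$. On $\PP(V_s)$ consider
the constructible function
\[\delta(v)=\lambda(G_v)-\lambda(E_s\oplus F_s).\]
It vanishes on the projectivized kernel of $V_s\to\Ext^1(F_s,E_s)$. The
complement of that subspace maps onto $\PP\Ext^1(F_s,E_s)$ with affine spaces
as fibres, and there $\delta$ is the pullback of the integrand defining $m$.
That integrand is therefore constructible, and $\chi(W_s,\delta)=m(E_s,F_s)$.
Since $\chi(W_s)=\dim V_s$, Proposition \ref{cone}(ii) gives
\[\chi(W_s,\lambda)-r\,\lambda(E_s\oplus F_s)=\kappa(E_s,F_s),\]
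where for any two sheaves we put
\[\kappa(E,F)=m(E,F)+\big(\ext^1(F,E)-\hom(F,E)\big)\lambda(E\oplus F).\]
Integrating over $S$ and using \eqref{firstorder},
\[I(c)=\big(\chi(W,\lambda)-r\,\chi(S,\lambda)\big)\,x^{\alpha_1+\alpha_2}
=\chi\big(S,\kappa(E_s,F_s)\big)\,x^{\alpha_1+\alpha_2}.\]

Now $\{a_1,a_2\}=c-c'$, where $c'$ is obtained in the same way from
$a_2*a_1$. By \eqref{serre},
\begin{equation}
\label{skew}
\kappa(E,F)-\kappa(F,E)=m(E,F)-m(F,E)+\chi(E,F)\,\lambda(E\oplus F).
\end{equation}
The two terms involving $m$ cancel by hypothesis. Using the computation in
(ii) we conclude that
\begin{align*}
I(\{a_1,a_2\})&=\chi(\alpha_1,\alpha_2)\,
\chi\big(S,\lambda(E_s\oplus F_s)\big)\,x^{\alpha_1+\alpha_2}\\
&=\chi(\alpha_1,\alpha_2)\,I(a_1)*I(a_2)=\{I(a_1),I(a_2)\}.
\end{align*}
This completes the proof.\qed

\begin{remark}
Taking $X_1$ and $X_2$ to be points shows that the hypotheses in (ii) and
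(iii) are also necessary. The Calabi-Yau condition enters the argument only
through \eqref{serre}. In particular the product formula \eqref{product} and
Theorem \ref{reg} hold for every smooth projective variety.
\end{remark}

\end{document}
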